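# Interacting Open Superstring on Symmetric Product

Claude

*Autonomous unpublished manuscript*

**Abstract**

The open superstring on the symmetric product $S^N\mathbf R^8$ describes free second-quantized Type I strings. We add the bulk and boundary twist interactions, with couplings $\kappa$ and $g$, and work at finite $N$. The tree amplitude of any number of gluons is reduced to an integral over the moduli space of the disk. The four-gluon amplitude is Lorentz invariant if and only if $\kappa=\pm2g^2$, with the sign fixed by the type of the Chan–Paton group, and it is then exactly the Type I amplitude. At the same order, two string bits joined at an end of the interval produce a logarithmic divergence. It cancels if and only if that end carries sixteen orthogonal Chan–Paton labels. The interacting theory thus has one tadpole condition for each end. These conditions determine both the group $SO(32)$ and the Wilson line which breaks it to $SO(16)\times SO(16)$.

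## 1 Introduction

Light-cone string field theory gives a second-quantized description of the Type I superstring, but it needs many vertices [1, 2] and divergent contact terms [3]. Matrix string theory [4, 5, 6] suggests a simpler description. Free closed strings are the twisted sectors of the sigma model on $S^N\mathbf R^8$, and they interact through one twist operator [6]. This operator reproduces the Lorentz invariant four-point amplitudes of closed strings [7] and is equivalent to the light-cone vertex [8].

For open strings the model is placed on an interval. Motl [4] and Johnson [9] proposed that each end carries $SO(16)$, as in the Type I′ background [10]. Johnson also proposed a boundary twist operator and related its coupling to the bulk one by dimensional analysis.

Fuji and Matsuo [11] classified the twisted sectors of the bosonic model. Fuji [12] extended this to the superstring, showed that the partition functions are those of free open and closed long strings, and obtained $SO(32)$ from their tadpole condition. He left open whether the boundary vertex is Lorentz invariant and can be added consistently. The evidence quoted there is a large $N$ four-tachyon amplitude of the bosonic model. Boundaries and interfaces of symmetric products have since been studied in detail [13], but to our knowledge this question has not been answered.

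In this paper we answer it through second order in the boundary coupling, for gluon scattering and for the short-distance divergences. We leave the couplings and the Chan–Paton data at the two ends arbitrary, and we take no large $N$ limit. There are three results.

1. For one ratio of the bulk and boundary couplings, all tree diagrams of $n$ gluons combine into a single integrand on the moduli space of the disk.
2. This ratio is necessary and sufficient for Lorentz invariance of the four-gluon amplitude, which then equals the Type I amplitude.
3. With this ratio, the logarithmic divergence at an end of the interval cancels only for the Chan–Paton group $SO(16)$.

The third result sharpens that of [12]. It fixes each of the two multiplicities rather than one overall rank, and it is a local operator statement in the interacting theory.

Several ingredients are borrowed. We use the conformal map of Mandelstam [1], the $SU(4)\times U(1)$ form of the fermions [2], and the covering method of [7]. The cancellation between the disk and the projective plane is the usual tadpole mechanism [14]. The closest analogue of our argument is due to Kugo, Takahashi and Asakawa [15], who constrained the couplings and the gauge group of bosonic string field theory by gauge invariance.

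Section 2 defines the model and its vertices. Section 3 computes the tree amplitudes, and section 4 derives the tadpole condition. Section 5 discusses the result and what remains open.

## 2 Twist Interactions on Symmetric Product

### 2.1 Open string Hilbert space

The string bits live on the strip $w=\tau+i\sigma$, $0\le\sigma\le\pi$. We call its edges $b=0,\pi$ *walls*, to distinguish them from the boundaries of the long strings. Each bit $I=1,\dots,N$ carries eight bosons $X^i$ and Green–Schwarz fermions $S^a,\tilde S^a$ in the $\mathbf 8_s$ of $SO(8)$. At the wall $b$ we choose $f_b\in S_N$ with $f_b^2=1$ and impose

$$
X^I=X^{f_b(I)},\qquad \partial X^I=\bar\partial X^{f_b(I)},\qquad S^I=\tilde S^{f_b(I)}. \tag{2.1}
$$

A two-cycle of $f_b$ is a *joint* and a fixed point is a *loose end*. A loose end carries a label $e_a$ in a space $W_b$ of dimension $M_b$. We take $M_b\ge2$, so that each wall supports gluons. Exchanging two labels gives a sign $\eta=\pm1$.

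The Hilbert space is the $S_N$ invariant part of the sum over $(f_0,f_\pi)$. It is the Green–Schwarz form of the annulus sector of [12], with independent labels at the two walls. The joints connect the bits into open and closed long strings, whose length is their momentum $k^+$. An open string of even length has both ends on one wall, and one of odd length has an end on each. This free theory exists for all $M_0$, $M_\pi$ and $\eta$.

### 2.2 Covering surface

A history of the bits is a surface which covers the strip and is folded along the joints. Left- and right-movers combine into chiral fields on its double. The coordinate $w$ extends to a holomorphic map $\rho$ from the double to $\mathbf C/2\pi i\mathbf Z$ which commutes with complex conjugation.

Conversely, a generic map of this kind defines a history. A conjugate pair of critical points is a bulk interaction. A real critical point is a boundary interaction, at which a joint splits or two loose ends join. The sum over the numbering of the bits, divided by $N!$, counts each covering with the inverse order of its automorphism group.

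Under $SU(4)\times U(1)$ we write $S^a=(\theta^A,\lambda_A)$, and we treat $\theta^A$ as functions and $\lambda_A$ as one-forms on the double [2]. On the flat strip this changes nothing. On the cover the total central charge is now $8-8=0$, so no Liouville factor appears. The fermion determinant is a fourth power and has no sign ambiguity.

We use this path integral to fix all phases and normalizations. In particular, orientation reversal $\Omega$ acts as $(-1)^k$ on the $k$-th open string oscillators and trivially on the ground states. We set $2\alpha'=1$ and normalize the one-form $J^i\propto i\partial X^i$ by $J^i(y)J^j(y')\sim\delta^{ij}/(y-y')^2$.

### 2.3 Interaction vertices

Near a critical point $z$, write $\rho-\rho(z)=v^2$. Regularity of all fields in $v$ defines a twist field of weight one, whose fermionic part is one component of a spin field $\Sigma^i$ in the $\mathbf 8_v$. The components are

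$$
\Sigma^R=1,\qquad \Sigma_{AB}\propto\lambda_A\lambda_B,\qquad \Sigma^L\propto\lambda^4\equiv\lambda_1\lambda_2\lambda_3\lambda_4 , \tag{2.2}
$$

with $\lambda$ taken in the coordinate $v$. The constants are fixed by $SO(8)$ and will not be needed. The chiral vertex of [6] is the singlet $O=J^i_v\Sigma^i$ of weight $3/2$. The bulk vertex is $V=O(z)O(z^*)$, where $z^*$ is the conjugate point.

At a real critical point we take $J^i$ in a real coordinate $v'$ along the boundary, with $|\rho-\rho(z)|=v'^2$. Let $e_a$ and $e_b$ be the labels on the edges $v'<0$ and $v'>0$. The splitting vertex $B^{\rm s}$ is $O$ times the creation of $\gamma^{ab}e_ae_b$. The joining vertex $B^{\rm j}$ is $O$ times the map $e_ae_b\mapsto\overline{\gamma^{ab}}$. Here $\gamma=\gamma_0\oplus\gamma_\pi$ is a unitary matrix on $W=W_0\oplus W_\pi$.

These are the operators of [9] with their signs made explicit. Since $O$ is odd under $v'\to-v'$, they are well defined only if

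$$
\gamma^T=-\eta\gamma,\qquad\text{and hence}\qquad \bar\gamma=-\eta\gamma^{-1}. \tag{2.3}
$$

The interacting theory is the expansion of

$$
\exp\Big(\kappa\int d\tau d\sigma\sum_{I<J}V_{IJ}+\sum_{b}g_b\int_{\sigma=b}d\tau\sum_{I<J}\big(B^{\rm s}_{IJ}+B^{\rm j}_{IJ}\big)\Big), \tag{2.4}
$$

with $g_b\ne0$ and $\kappa$ of order $g_b^2$. Unequal couplings for splitting and joining can be made equal by rescaling the states by a constant for each loose end. The sign of $g_b$ can be absorbed in $\gamma_b$.

When two critical points collide we impose $|\rho(z_1)-\rho(z_2)|>\delta$. Negative powers of $\delta$ are subtracted by local contact terms, as in [3].

### 2.4 Chan–Paton factor

An incoming gluon carries the labels $(\Lambda\gamma)^{ab}e_ae_b$, and an outgoing gluon is the map $e_ae_b\mapsto(\gamma^{-1}\Lambda)_{ab}$. Invariance under reversal of the string requires $(\Lambda\gamma)^T=\eta\Lambda\gamma$, that is $\Lambda\gamma+\gamma\Lambda^T=0$. The group is therefore orthogonal for $\eta=-1$ and symplectic for $\eta=1$, which is the convention of [12]. The matrix $\Lambda$ is block diagonal for even length and block off-diagonal for odd length.

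Along a boundary of the cover, minima and maxima of $\tau$ alternate. The minima are incoming strings or splittings, and they create the label pairs $(12),(34),\dots$. The maxima are outgoing strings or joinings, and they contract the pairs $(23),(45),\dots$. Moving the first label to the last place gives a factor $\eta$. By (2.3), a boundary with $j$ joinings has the factor

$$
\eta\,(-\eta)^j\,\mathrm{tr}(\Lambda_1\cdots\Lambda_n). \tag{2.5}
$$

## 3 Tree Amplitudes

### 3.1 Amplitude for $n$ gluons

We first set $g_0=g_\pi=g$. The gluon $r$ has length $|\alpha_r|$, with $\alpha_r>0$ if it is incoming, so that $\sum_r\alpha_r=0$. Its transverse momentum is $p_r$ and its polarization is $\zeta_r$.

A tree diagram is a disk, which we take to be the upper half $y$ plane with punctures at real points $y_r$. The function $e^\rho$ is real and rational, and its zeros and poles are prescribed. Hence

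$$
e^{\rho}=C\prod_r(y-y_r)^{\alpha_r},\qquad \rho'(y)=A\,\frac{\prod_{I=1}^{n-2}(y-z_I)}{\prod_r(y-y_r)}, \tag{3.1}
$$

with $C$ real and nonzero. Every marked disk occurs once for each $C$, although the $\alpha_r$ are integers.

A boundary segment lies on the wall $0$ if $e^\rho>0$ there, and on the wall $\pi$ otherwise. The sum over the sign of $C$ therefore turns (2.5) into a trace over all of $W$.

**Couplings.** Suppose the $z_I$ contain $\nu$ conjugate pairs. The measure in (2.4) is then $2^{-\nu}|\bigwedge_I d\rho(z_I)|$. Counting minima and maxima gives $j=n_{\rm in}-1-\nu$, where $n_{\rm in}$ is the number of incoming gluons. Up to a sign independent of $\nu$, the weight of the diagram is

$$
g^{n-2}\omega^\nu,\qquad \omega\equiv-\frac{\eta\kappa}{2g^2}. \tag{3.2}
$$

**Measure.** Write $y_{rs}=y_r-y_s$ and $\Delta(y)=\prod_{r<s}y_{rs}$, and similarly for $z$. Fix three punctures $y_a,y_b,y_c$ and put $d\mu=|y_{ab}y_{bc}y_{ca}|\prod_{r\ne a,b,c}dy_r$. We have $\partial\rho(z_I)/\partial y_r=-\alpha_r/(z_I-y_r)$, and the residues of (3.1) give

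$$
\alpha_r=A\,\frac{\prod_I(y_r-z_I)}{\prod_{s\neq r}y_{rs}}. \tag{3.3}
$$

The Cauchy determinant and (3.3) yield

$$
\Big|\bigwedge_Id\rho(z_I)\Big|=\Big|\frac{A^{n-3}\Delta(z)}{\Delta(y)}\Big|\,d\log|C|\,d\mu,\qquad
\prod_I|\rho''(z_I)|=\Big|\frac{A^{2n-2}\Delta(z)^2}{\Delta(y)^2\prod_r\alpha_r}\Big| .
$$

Converting each $J$ to the coordinate $y$ gives a factor $|\rho''(z_I)/2|^{-1/2}$. The product of these factors with the measure is a constant times

$$
A^{-2}\prod_r|\alpha_r|^{1/2}\,d\log|C|\,d\mu . \tag{3.4}
$$

**Bosons.** The operator $e^{ip_rX}$ has weight $p_r^2/2$ and is inserted in the local coordinate $e^{\rho/\alpha_r}$. The exponent of $|y_{rs}|$ is therefore

$$
p_r\cdot p_s-\frac{\alpha_sp_r^2}{2\alpha_r}-\frac{\alpha_rp_s^2}{2\alpha_s}=k_r\cdot k_s ,
$$

where $k_r$ is the null ten-vector with $k_r^+=\alpha_r$. The dependence on $C$ is $|C|^{-\sum_rk_r^-}$, and its integral in real time imposes conservation of $k^-$. The current $J(z)$ acquires the mean value $P(z)=\sum_rp_r/(z-y_r)$.

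**Fermions.** At a puncture, the $SO(8)$ generators $\oint\theta\theta\,d\rho$ act as multiplication by $\alpha_r\theta\theta$. The $L$ and $R$ components of a gluon are thus represented by $|\alpha_r|^{-1}$ and $|\alpha_r|\theta^4$, up to constants. With this choice the two-point function does not depend on $\alpha_r$.

On the $y$ sphere, $\theta\sqrt{\rho'}$ and $\lambda/\sqrt{\rho'}$ are eight free fermions with spin fields in the $\mathbf 8_v$ at all $z_I$ and $y_r$. There is only one conformal block. By triality it is the correlator of free vector fermions $\psi^i$ at these points, times a scalar function.

To find this function, take the component $R$ at every $z_I$ and at $y_1$, and $L$ at the other punctures. The only insertion is $\theta^4(y_1)$, so the correlator is a constant times $\alpha_1^2\prod_r|\alpha_r|^{-1}$. The corresponding $\psi$ correlator is a Cauchy determinant, which by (3.3) equals

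$$
\pm\frac{\alpha_1^2}{A^2}\,\frac{\Delta(z)\Delta(y)}{\prod_{I,r}(z_I-y_r)} ,
$$

with a sign depending only on $n$. The scalar function is the ratio of the two, and it cancels the factor $A^{-2}$ in (3.4).

Collecting the factors and omitting the delta functions, we obtain

$$
\mathcal A_n=\frac{c\,g^{n-2}}{\prod_r|\alpha_r|^{1/2}}\sum_{\rm orderings}\mathrm{tr}_W(\Lambda_{r_1}\cdots\Lambda_{r_n})\int d\mu\;\omega^{\nu}\prod_{r<s}|y_{rs}|^{k_r\cdot k_s}\,\mathcal I_n , \tag{3.5}
$$

$$
\mathcal I_n=\frac{\prod_{I,r}(z_I-y_r)}{\Delta(z)\Delta(y)}\Big\langle\prod_I\psi\cdot J(z_I)\prod_r\zeta_r\cdot\psi(y_r)\Big\rangle . \tag{3.6}
$$

The orderings are counted up to rotation and reflection, and the constant $c$ does not depend on the lengths or momenta. The factor $\prod_r|\alpha_r|^{-1/2}$ is the usual normalization of light-cone states.

The function $\mathcal I_n$ is symmetric in the $z_I$, so it is rational in the $y_r$. **Thus for $\omega=1$ all diagrams, with any number of bulk vertices, combine into one integrand on the moduli space of the disk.** This holds for every $n$ at finite $N$.

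### 3.2 Four-gluon integrand

Extend $\zeta_r$ to a ten-vector with $\zeta_r^+=0$ and $\zeta_r\cdot k_r=0$, and extend $P$ by replacing $p_r$ with $k_r$. Since $P^+(z_I)=\rho'(z_I)=0$, all scalar products in (3.6) can be read as ten-dimensional ones. For $n=3$ this gives the Yang–Mills vertex $(\zeta_1\cdot k_2)(\zeta_2\cdot\zeta_3)+\text{cyclic}$.

For $n=4$ put $s=k_1\cdot k_2$, $t=k_2\cdot k_3$, $u=-s-t$ and $(y_1,\dots,y_4)=(0,x,1,\infty)$. Wick's theorem gives

$$
\mathcal I_4\,d\mu=\big[(\zeta_1\cdot\zeta_2)(\zeta_3\cdot\zeta_4)F_1+(\zeta_3\cdot\zeta_4)F_2+\cdots\big]dx ,
$$

where $F_2$ contains the products $\zeta\cdot k$. The omitted terms follow by permuting the gluons.

**(i) The term $F_2$.** The function $q_r(z)=\zeta_r\cdot P(z)\prod_{s\ne r}(z-y_s)$ is a polynomial of degree at most one. The contractions give

$$
\frac{q_2(z_1)q_1(z_2)-q_1(z_1)q_2(z_2)}{z_{12}\,y_{34}\,\Delta(y)} ,
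$$

which therefore does not depend on $z_1$ and $z_2$. Evaluating it at $z_1=y_3$, $z_2=y_4$, we find

$$
F_2=\frac{(\zeta_1\cdot k_3)(\zeta_2\cdot k_4)}{x}-\frac{(\zeta_1\cdot k_4)(\zeta_2\cdot k_3)}{x(1-x)} . \tag{3.7}
$$

**(ii) The term $F_1$.** Put $Q_r=(y_r-z_1)(y_r-z_2)$ and $R_{rs}=y_{rs}^2/(Q_rQ_s)$. The identity

$$
(z_1-y_r)(z_2-y_s)+(z_1-y_s)(z_2-y_r)=Q_r+Q_s-y_{rs}^2
$$

and momentum conservation give $P(z_1)\cdot P(z_2)=-\sum_{r<s}k_r\cdot k_sR_{rs}$. Hence

$$
F_1\,dx=\frac{Q_1Q_2Q_3Q_4}{\Delta(y)\,y_{12}y_{34}\,z_{12}^2}\Big[\frac{8}{z_{12}^2}+R_{12}+R_{34}-\sum_{r<s}k_r\cdot k_sR_{rs}\Big]d\mu .
$$

For $r=1,2,3$ let $a_r=-\alpha_r/\alpha_4$, so that $a_1+a_2+a_3=1$. Define $m=a_1a_2a_3$ and $c_1=a_2a_3-a_1$, with $c_2,c_3$ given by cyclic permutation. Then

$$
Q_1=a_1x,\qquad Q_2=a_2x(x-1),\qquad Q_3=a_3(1-x),
$$

$$
E\equiv-z_{12}^2=c_1(1-x)^2+c_2+c_3x^2,\qquad c_1c_2+c_2c_3+c_3c_1=4m .
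$$

Substitution gives

$$
F_1=-\frac{8m(1-x)}{E^2}+\frac1E\Big[c_3-s\,\frac{c_2+c_3x}{x}-t\,\frac{c_1(1-x)+c_2}{x}\Big]. \tag{3.8}
$$

This expression depends on the lengths. Now set $h=-(c_2+c_3x)/E$. Since

$$
(c_2+c_3x)E'-2c_3E=-2(c_1c_2+c_2c_3+c_3c_1)(1-x)=-8m(1-x),
$$

the terms of (3.8) without $s$ and $t$ equal $h'$. This step requires exactly eight transverse dimensions. The remaining terms combine to give

$$
F_1\,\mathcal K=-\frac{t\,\mathcal K}{x(1-x)}+\frac{d}{dx}(h\,\mathcal K),\qquad \mathcal K\equiv|x|^s|1-x|^t . \tag{3.9}
$$

All the dependence on the lengths is now in a total derivative.

### 3.3 Lorentz invariance

Let the gluons $1,2$ be incoming and $3,4$ outgoing. The zeros of $E$ are

$$
x_\pm=\frac{\big(\sqrt{|\alpha_1\alpha_4|}\pm\sqrt{|\alpha_2\alpha_3|}\big)^2}{(\alpha_1+\alpha_3)^2}\ \ge1 . \tag{3.10}
$$

The bulk vertex contributes for $x_-<x<x_+$, with weight $\omega$. Two boundary vertices contribute elsewhere, with weight $1$.

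The end points $x=0,1,\infty$ are treated as usual by analytic continuation in the momenta. This also covers the cases $\alpha_1+\alpha_3=0$ and $\alpha_1+\alpha_4=0$, in which a zero of $E$ moves to an end point.

**(i) $\omega=1$.** The total derivative in (3.9) can contribute only at $x_\pm$. There $(\rho(z_1)-\rho(z_2))^2$ is analytic in $x$ and has a triple zero. Its real cube root $\xi$ is an analytic coordinate, and the cutoff removes the symmetric interval $|\xi|<\delta^{2/3}$.

The function $h\mathcal K$ has at most a simple pole at $\xi=0$. The two surface terms therefore add up to a multiple of $\delta^{-2/3}$ plus $O(\delta^{2/3})$, with no finite part. The power is subtracted by the boundary twist field of three bits, whose weight is $4/3$.

Define $\mathcal B(s,t)=\Gamma(s)\Gamma(t)/\Gamma(1+s+t)$. The remaining integrals are

$$
\int\frac{\mathcal K\,dx}{x}=t\,\mathcal B,\qquad \int\frac{\mathcal K\,dx}{x(1-x)}=-u\,\mathcal B ,
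$$

where $\mathcal B$ stands for $\mathcal B(s,t)$ on $(0,1)$, $\mathcal B(s,u)$ on $(-\infty,0)$ and $\mathcal B(t,u)$ on $(1,\infty)$. We obtain

$$
\mathcal A_4=\frac{c\,g^2K}{\prod_r|\alpha_r|^{1/2}}\Big[\mathrm{tr}(\Lambda_1\Lambda_2\Lambda_3\Lambda_4)\mathcal B(s,t)+\mathrm{tr}(\Lambda_2\Lambda_1\Lambda_3\Lambda_4)\mathcal B(s,u)+\mathrm{tr}(\Lambda_1\Lambda_3\Lambda_2\Lambda_4)\mathcal B(t,u)\Big], \tag{3.11}
$$

$$
K=tu\,(\zeta_1\cdot\zeta_2)(\zeta_3\cdot\zeta_4)+(\zeta_3\cdot\zeta_4)\big[t\,(\zeta_1\cdot k_3)(\zeta_2\cdot k_4)+u\,(\zeta_1\cdot k_4)(\zeta_2\cdot k_3)\big]+\cdots .
$$

The dots denote the distinct permutations, which give three terms of the first kind and six of the second in total. This is the Type I four-gluon amplitude with its standard kinematic factor [16].

**(ii) $\omega\neq1$.** Here we allow $g_0\ne g_\pi$. Take all lengths even, with no $\alpha_r+\alpha_s$ equal to zero, and take all $\Lambda_r$ equal to one hermitian generator acting on $W_b$. Then only $g_b$ enters (3.5). Choose $\zeta_1=\zeta_2$ and $\zeta_3=\zeta_4$ orthonormal and orthogonal to all momenta. Only $F_1$ survives, and a Lorentz invariant amplitude could depend only on $s$ and $t$.

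The amplitude differs from (3.11) by a nonzero multiple of the finite part of

$$
(\omega-1)\int_{x_-}^{x_+}F_1\,\mathcal K\,dx .
$$

This is an entire function of $s$ and $t$. If it agreed for two nearby ratios of the lengths on their common physical region, it would agree for all $s,t$.

At fixed $t\neq0$ it is the Mellin transform in $s$ of a compactly supported distribution. By (3.9), away from $x_\pm$ this distribution equals $(\omega-1)\,t\,(x-1)^{t-1}/x$ inside the interval and zero outside. The Mellin transform is injective, so the amplitude determines $x_\pm$. By (3.10) these points vary with the ratios of the lengths, and Lorentz invariance fails.

Finite contact terms cannot repair this. A boundary contact term is integrated over a single time, so it contributes only at isolated values of $x$.

**Thus the four-gluon amplitudes are Lorentz invariant if and only if**

$$
\kappa=-2\eta\,g_0^2=-2\eta\,g_\pi^2 , \tag{3.12}
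$$

**and they are then given by (3.11) for all lengths and polarizations.**

## 4 Tadpole Condition at Each Wall

### 4.1 Classification of the collisions

At order $g^2$, a short-distance singularity arises when two boundary vertices collide or a bulk vertex reaches a wall. Boundary vertices acting on disjoint pairs of bits have a regular product. A bulk vertex acting on bits from two different joints is also regular at the wall. Three cases remain.

- **Two loose ends.** Their positions are independent, so the exponent of the singularity varies with the transverse momentum exchanged. These are the end points treated by analytic continuation in section 3.3. They give no logarithm at generic momentum transfer.

- **A loose end and a joint.** The local cover is $\rho=y^3+\xi y$, with two boundary vertices for $\xi<0$ and one bulk vertex for $\xi>0$. The measure times $|\rho''(z_1)\rho''(z_2)|^{-1/2}$ is proportional to $|d\xi|$. The rest of the integrand is meromorphic and symmetric in $z_1,z_2$, so it is a Laurent series in $\xi$. Under (3.12) both sides have the same weight, and any term $d\xi/\xi$ cancels between them.

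- **One joint.** Either the joint splits and closes again, or the bulk vertex of its two bits reaches the wall. This case produces a logarithm, which we now compute.

### 4.2 Collision at a joint

Let $\ell$ be the time between splitting and joining in the first process, and twice the distance from the wall in the second. On the double, the two chiral vertices are separated by $w_{12}=\ell$ and $w_{12}=\pm i\ell$ respectively.

The vertices act only on the differences $X_-$, $S_-$ of the fields of the two bits, and $X_-=0$ at the joint. The only $SO(8)$ singlets of weight at most two are the identity and the stress tensors of $X_-$ and $S_-$.

The Ward identity fixes the coefficient of each stress tensor, relative to the identity, to be $w_{12}^2$ times twice the weight divided by the central charge. The bosonic part of $O$ has weight $1$ and central charge $8$. The fermionic part has weight $1/2$ and central charge $4$. Both expansions are therefore proportional to

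$$
\ell^{-3}\Big(1+\tfrac14w_{12}^2\,T_-+\cdots\Big), \tag{4.1}
$$

where $T_-$ is the sum of the two stress tensors. The omitted terms are integrable at $\ell=0$.

To compare the two prefactors, place the two bits on a half plane. Without the vertices their cover is a plane, and inserting $\theta^4\tilde\theta^4$ at infinity picks out the coefficient of the identity. With the vertices the cover is a disk or a projective plane. In both cases the double is a sphere, and the test operator becomes $\theta^4(0)\theta^4(\infty)$. With $r=\ell/4$, the data are as follows.

| | split and join | bulk vertex |
|---|---|---|
| surface | disk | $\mathbf{RP}^2$ |
| $\rho(y)$ | $r(y+1/y)$ | $r(y-1/y)$ |
| conjugation $y^*$ | $1/\bar y$ | $-1/\bar y$ |
| $z_1,\ z_2$ | $1,\ -1$ | $i,\ -i$ |
| $\rho''(z_1)^2=\rho''(z_2)^2$ | $4r^2$ | $-4r^2$ |
| Chan–Paton factor | $-M_b$ | $1$ |

The factor $-M_b$ is (2.5) with $j=1$ and no gluons.

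The bosonic contractions are equal. On the disk the current along the boundary is $iyJ(y)$, which gives $(i)(-i)\langle J(1)J(-1)\rangle=1/4$. On $\mathbf{RP}^2$ the right-moving current is $\bar y^{-2}J(y^*)$, which gives $-\langle J(i)J(-i)\rangle=1/4$. The frame factor $|\rho''(z_1)\rho''(z_2)/4|^{-1/2}$ is $1/r$ in both cases.

By $SO(8)$ invariance it suffices to compute the fermionic correlator of $\Sigma^L(z_1)\Sigma^R(z_2)$. By (2.2) it is a common constant times

$$
\rho''(z_1)^{-2}\big\langle\theta^4(0)\theta^4(\infty)\lambda^4(z_1)\big\rangle=\rho''(z_1)^{-2}z_1^{-4}\,Z=\pm\frac{Z}{4r^2}.
$$

The upper sign is for the disk. Here $Z=\langle\theta^4\rangle$ is the full partition function of the surface per unit volume, with the fermion zero modes saturated. Hence, with one nonzero constant $c_0$,

$$
B^{\rm j}B^{\rm s}=-\frac{c_0M_bZ_{\rm disk}}{\ell^3}\Big(1+\frac{\ell^2}{4}T_-+\cdots\Big),\qquad
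V=-\frac{c_0Z_{\mathbf{RP}^2}}{\ell^3}\Big(1-\frac{\ell^2}{4}T_-+\cdots\Big). \tag{4.2}
$$

### 4.3 Boundary and cross-cap states

The ratio of the two partition functions follows from open-closed duality. For one open string without labels, consider

$$
\mathrm{Str}\big(\theta^4\lambda_w^4\,e^{-LH}\big),\qquad \mathrm{Str}\big(\Omega\,\theta^4\lambda_w^4\,e^{-LH}\big), \tag{4.3}
$$

with the operators inserted on the boundary. A supertrace vanishes unless all eight fermion zero modes appear, so only the zero modes of the insertions contribute. The bosonic and fermionic oscillators cancel level by level, with or without $\Omega$. The two traces are therefore equal and nonzero.

In the closed string channel they are cylinders which run from a boundary state to a boundary state and to a cross-cap state. Their circumferences are $L$ and $2L$. We rescale both to $2\pi$. Since $\lambda$ is a one-form, this gives the factors $(2\pi/L)^4$ and $(\pi/L)^4$.

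As $L\to0$ only massless closed string states of zero momentum propagate. On these states the boundary and the cross-cap impose the same conditions on the zero modes, and the solution is unique up to scale. The massless parts of the two states are thus proportional, with ratio $Z_{\mathbf{RP}^2}/Z_{\rm disk}$. The equality of the traces (4.3) gives

$$
Z_{\mathbf{RP}^2}=2^4\,Z_{\rm disk}. \tag{4.4}
$$

### 4.4 Chan–Paton group

We insert (4.2) and (4.4) in (2.4) and use $|d\sigma|=d\ell/2$. For each joint at the wall $b$ the singular terms are

$$
-c_0Z_{\rm disk}\int d\tau\int_\delta d\ell\,\Big[\frac{M_bg_b^2+8\kappa}{\ell^3}+\frac{M_bg_b^2-8\kappa}{4\ell}\,T_-\Big]. \tag{4.5}
$$

The first term is a power of the cutoff and is removed by a contact term. The second is a logarithm, and its coefficient does not depend on how the cutoff is chosen.

This logarithm cannot be absorbed in the string tension or in the width of the strip. To see this, consider an open string of length two, whose joint is at its midpoint. There $T_-$ contains only the odd oscillators. It therefore shifts the degenerate states $\alpha^i_{-1}\alpha^j_{-1}|0\rangle$ and $\alpha^i_{-2}|0\rangle$ by different amounts, which no such rescaling does.

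Lorentz invariance requires (3.12), and the coefficient of the logarithm then becomes

$$
M_bg_b^2-8\kappa=g_b^2\,(M_b+16\eta). \tag{4.6}
$$

**Thus the four-gluon amplitudes are Lorentz invariant and the logarithm cancels at both walls if and only if**

$$
\eta=-1,\qquad M_0=M_\pi=16,\qquad \kappa=2g_0^2=2g_\pi^2 . \tag{4.7}
$$

Equation (4.5) is an operator product expansion involving two bits. The cancellation therefore holds for every $N\ge2$, whatever the external states and the topology of the rest of the diagram.

## 5 Discussion

With the values (4.7), the traces in (3.11) run over a space of dimension $32$. Gluons of even length fill the adjoint of $SO(16)\times SO(16)$, and gluons of odd length fill the $(\mathbf{16},\mathbf{16})$. The amplitudes are those of the $SO(32)$ theory on a light-like circle with the Wilson line $\mathrm{diag}(1_{16},-1_{16})$. This is the structure proposed in [4, 9]. Here it follows from the interacting orbifold, without using string duality.

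The number $32$ found in [12] appears as the sum $M_0+M_\pi$. A condition on this sum is not enough in the interacting theory. For $(M_0,M_\pi)=(17,15)$, for example, the logarithms at the two walls have opposite signs, but they multiply different operators and do not cancel. Allowing all $32$ labels at each wall also fails.

Our results have definite limits. Formula (3.5) holds for every $n$, but we have proved Lorentz invariance only for three and four gluons. For larger $n$, three or more critical points can collide, and we have not analysed the contact terms needed there. The integrand (3.6) has the form of the continuum light-cone integrand, so the methods of [17] may apply.

We have also not computed amplitudes with external fermions or closed strings, or the finite parts of loop amplitudes. Equation (4.7) leaves only one free coupling among the vertices (2.4), so these amplitudes will provide further tests of the model.
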